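\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{times}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Random Matrix Theory of Resonance Positions:\\ Spectral Rigidity at Any Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The levels of a closed chaotic system are rigid: the variance of their number in a window of $L$ mean spacings grows as $(2/\beta\pi^2)\ln L$. We find the corresponding law for the real parts of the scattering matrix poles, for all three Dyson classes and any finite number of non-equivalent channels. Imperfectly coupled channels change the variance by a bounded amount. With $m$ perfectly coupled channels the factor $2/\beta$ is replaced by $2/\beta+w_\beta(m)$, where $w_\beta(m)$ is an explicit series in the form factor of the $m\times m$ circular ensemble. The result holds with a bounded remainder, uniformly through the crossover to perfect coupling, and the fluctuations are asymptotically Gaussian. The variance was previously available only for broken time-reversal invariance, where the poles form a determinantal process.
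\end{abstract}

\section{Introduction and formalism}

Attaching antennae to a chaotic cavity turns its energy levels into complex resonances. Random Matrix Theory (RMT) describes their widths in detail, both for broken \cite{fyod96} and preserved \cite{somm99} time-reversal invariance; see the reviews \cite{fyod16,fyod26}. The positions of the resonances, that is their real parts, are less well understood. The overview \cite{fyod16} names their statistics as lacking a derivation from first principles, and points to a surmise for the spacings \cite{poli12}. Here we determine the long-range statistics of the positions in all three symmetry classes, without using any correlation function of the poles.

We use the model of \cite{verb85,soko89}. Resonances are the eigenvalues of ${\cal H}_{eff}=H-iWW^\dagger$. The $N\times N$ matrix $H$ is taken from the GOE, GUE or GSE ($\beta=1,2,4$), with mean level spacing $\Delta=\pi/N$ at the band centre. The $N\times M$ matrix $W$ has independent Gaussian entries, of variance $\gamma_a/N$ in channel $a$. The transmission coefficients are
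\[
T_a=1-r_a^2,\qquad r_a=\frac{1-\gamma_a}{1+\gamma_a},\qquad T_1\ge\ldots\ge T_M ,
\]
and a channel with $T_a=1$ is called {\it perfect}. Conjugate the resonances and divide them by $\Delta$. In the eigenbasis of $H$ the resulting points $z_n$ are seen to be the zeros of
\begin{equation}\label{D}
D(z)=\Det\big(\Lambda+iK(z)\big),\qquad
K(z)=\frac1\pi\sum_n\frac{v_nv_n^\dagger}{x_n-z},\qquad \Lambda=\diag(\gamma_a^{-1}).
\end{equation}
Here $x_n$ are the levels of $H$ in units of $\Delta$. The $v_n$ are independent real, complex or quaternion Gaussian $M$-vectors with $\av{v_nv_n^\dagger}={\bf 1}$, independent of the levels. For $\beta=1,2$, $\Det$ is the determinant. For $\beta=4$ it is the polynomial square root of the $2M\times2M$ determinant with $\Det{\bf 1}=1$, so Kramers doublets count once.

As usual we let $N\to\infty$ first, with $M$ fixed. The levels then become the stationary sine process of class $\beta$, and the sum in (\ref{D}) is taken over $|x_n|\le R\to\infty$. Indeed, at finite $N$ the terms with $|x_n|>R$ have a sum that is small in probability, uniformly in $N$. This follows from the symmetry of the semicircle and the logarithmic bound on level counting fluctuations \cite{najn21}; compare \cite{aize15}. By Hurwitz's theorem the resonances converge in law in every bounded region. Fixed orthogonal coupling vectors give the same limit, because $W^\dagger W\to\diag(\gamma_a)$. All statements below concern this limiting model.

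Let ${\cal N}(L)$ be the number of resonances of {\it any} width with $0<\re z_n\le L$, and let $\Sigma^2(L)$ be its variance. Write $Z(\phi)$ for $\sum_n\phi(\re z_n)$ minus its mean. The form factor of the positions is the measure ${\cal S}$ defined by
\begin{equation}\label{ff}
\av{Z(\phi)^2}=\int|\hat\phi(\tau)|^2\,d{\cal S}(\tau),\qquad \hat\phi(\tau)=\int\phi(x)e^{-2\pi i\tau x}dx .
\end{equation}
The same quantities for the levels $x_n$ carry a subscript $0$. Our main theorem needs only the following property of the closed system.

\medskip\noindent
{\bf (A)} {\it The levels form a simple stationary point process of unit density with locally finite second moments, and ${\cal S}_0([-\tau,\tau])\le C\tau^2$ for $0<\tau\le1$.}
\medskip

This holds for the three sine processes, and also for a randomly shifted picket fence. It implies $\Sigma_0^2(L)\le C\ln(2+L)$.

\section{Statistics of positions in some known cases}

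\subsection{Closed systems}
For the sine processes the form factor has density $(2/\beta)|\tau|(1+o(1))$ at small $\tau$, and the Dyson--Mehta law holds \cite{mehta}:
\begin{equation}\label{DM}
\Sigma_0^2(L)=\frac{2}{\beta\pi^2}\ln L+O(1).
\end{equation}
Moreover $({\cal N}_0(L)-L)/\Sigma_0(L)$ tends in law to a standard Gaussian \cite{cost95}.

\subsection{Broken time-reversal invariance}
The closest earlier work is by Fyodorov, Titov and Sommers \cite{fyod98}. For $\beta=2$ they conjectured the determinantal kernel of the poles, later derived in \cite{fyod99}. For $M$ equivalent channels, with $g=2/T-1$, they obtained
\begin{equation}\label{FTS}
\Sigma^2(L)=L-\frac1{\pi^2}\int_0^1\frac{\sin^2\pi kL}{k^2}\,dk\int_{-(1-k)}^{1-k}\left[1-\frac{k^2}{(g+v)^2}\right]^Mdv .
\end{equation}
They observed for $M=1$ that $\Sigma^2-\Sigma_0^2$ saturates at $(2\pi^2)^{-1}\ln[g^2/(g^2-1)]$ if $g>1$, and grows logarithmically if $g=1$. The effect of perfect coupling at $\beta=2$ is thus their discovery, and we use (\ref{FTS}) as a check. For $\beta=1$ the number variance was studied numerically in \cite{gori97}. We know of no analytical result for it at $\beta=1$ or $4$.

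\subsection{Very broad resonances}
Eigenvalues deep inside the spectrum of a truncated Haar unitary matrix converge to the zeros of the determinant of a Gaussian analytic matrix \cite{kris09}. For rank one, Li, Liu and Najnudel \cite{li26} extended this to every $\beta$, and showed asymptotic independence from the reversed characteristic polynomial. These results describe a single scale of widths. The count ${\cal N}(L)$ involves all scales from $1$ to $L$, so we need a Gaussian approximation whose errors are summable over scales.

\section{Non-perturbative results for the resonance positions}

Let ${\cal K}_{\beta,m}(k)=\av{|\sum_ju_j^k|^2}$, where $u_1,\ldots,u_m$ lie on the unit circle with density proportional to $\prod_{i<j}|u_i-u_j|^\beta$. Put $w_\beta(0)=0$ and
\begin{equation}\label{w}
w_\beta(m)=\frac14\sum_{k=1}^\infty\frac{b_k\,{\cal K}_{\beta,m}(k)}{k(2k+1)},\qquad b_k=4^k\Big/\binom{2k}{k}.
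\end{equation}

\begin{theorem}\label{t1}
Assume (A), and fix $\beta\in\{1,2,4\}$, $M$ and $T_*>0$. Then $\av{{\cal N}(L)}=L$, and
\begin{equation}\label{main}
\Sigma^2(L)=\Sigma_0^2(L)+\frac1{\pi^2}\sum_{a=1}^M\big[w_\beta(a)-w_\beta(a-1)\big]\ln\min\Big(L,\frac1{1-T_a}\Big)+O(1),
\end{equation}
uniformly in $L\ge2$ and in $T_1,\ldots,T_M\in[T_*,1]$.
\end{theorem}

\begin{theorem}\label{t2}
Let the levels be the sine process of class $\beta$, and let $L\to\infty$.

(i) $({\cal N}(L)-L)/\Sigma(L)$ tends in law to a standard Gaussian. The $T_a\in[T_*,1]$ may vary with $L$.

(ii) If the couplings are fixed and exactly $m$ channels are perfect, then for every real $\phi\in C_c^\infty(\mathbb R)$
\[
\Var\sum_n\phi\Big(\frac{\re z_n}{L}\Big)\to\Big(\frac2\beta+w_\beta(m)\Big)\int|\tau|\,|\hat\phi(\tau)|^2d\tau .
\]
\end{theorem}

For fixed couplings with $m$ perfect channels, (\ref{DM}) and (\ref{main}) give
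\[
\Sigma^2(L)=\frac1{\pi^2}\Big(\frac2\beta+w_\beta(m)\Big)\ln L+O(1),
\]
and part (ii) says that the ramp of the form factor has slope $2/\beta+w_\beta(m)$. A nearly perfect channel acts as a perfect one up to $L\approx1/(1-T_a)$, and contributes no further growth beyond that length.

The series (\ref{w}) is easily evaluated, because $b_k/[k(2k+1)]=b_k/k-b_{k+1}/(k+1)$. For one channel ${\cal K}=1$, so
\[
w_\beta(1)=\tfrac12\qquad\mbox{for all }\beta .
\]
One perfect antenna therefore raises the GOE coefficient of $\pi^{-2}\ln L$ from $2$ to $5/2$. It raises the GSE coefficient from $1/2$ to the value $1$ of a closed GUE system.

For $\beta=2$ we have ${\cal K}=\min(k,m)$, and summation by parts gives $w_2(m)=(b_m-1)/2$. This agrees with (\ref{FTS}), which at $g=1$ yields the coefficient $\frac12\int_1^\infty[1-(1-x^{-2})^M]dx=(b_M-1)/2$. The saturation value quoted after (\ref{FTS}) agrees with (\ref{main}) as well.

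For $\beta=1$ one inserts the known expression \cite{haak96}
\[
{\cal K}_{1,m}(k)=2\min(k,m)-k\sum_{j=1}^{\min(k,m)}\frac{1}{j+\max(k,m)-(m+1)/2}.
\]
For example $w_1(2)=\frac94-\frac32{\rm G}\approx0.876$, where ${\rm G}=\frac12\sum_{k\ge0}b_k(2k+1)^{-2}$ is Catalan's constant. For comparison, $w_2(2)=5/6$ and $w_4(2)=4/5$. As $m\to\infty$ we have ${\cal K}_{1,m}(k)\le2\min(k,m)$ and $b_k\sim\sqrt{\pi k}$, so (\ref{w}) becomes a Riemann sum for the GOE form factor integrated against $\tau^{-3/2}$. This gives
\[
w_1(m)\sim\frac{\sqrt{\pi m}}8\Big[12-\sqrt2\,\pi-2\sqrt2\ln(1+\sqrt2)\Big]\approx1.12\sqrt m .
\]

The rest of the paper proves the two theorems. Section \ref{sG} shows that, scale by scale, the positions fluctuate as the levels plus an independent functional of a Gaussian field. Section \ref{sW} computes the variance of that functional, and Section \ref{sS} sums over scales.

\section{Reduction to a Gaussian field}\label{sG}

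We write $\|\cdot\|_p$ for the $L^p$ norm over the ensemble and $|\cdot|$ for a matrix norm. The constants $C,c>0$ may change from line to line. They depend only on $M,\beta,T_*$, the law of the levels and the fixed test functions. We use the Carbery--Wright inequality \cite{carb01}: a polynomial $p$ of degree at most $k$ in Gaussian variables satisfies
\begin{equation}\label{CW}
\Prob(|p|\le u\|p\|_2)\le C_ku^{1/k}.
\end{equation}
For complex $p$, apply it to the real or imaginary part, whichever has the larger norm.

\subsection{The reaction matrix}

Let $P_x(u)=\sum_{x<x_n\le x+u}v_nv_n^\dagger-u{\bf 1}$, with the sum understood as an oriented sum when $u<0$. By (A), $\|P_x(u)\|_2\le C(1+|u|)^{1/2}$. The Borel--Cantelli lemma along $u=\pm k^2$ and monotonicity of the sum give $P_x(u)=o(u)$ almost surely. Integration by parts now shows that (\ref{D}) converges, and that for $y=\im z>0$
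\begin{equation}\label{K}
K(x+z)=i+\frac1\pi\int\frac{P_x(u)\,du}{(u-z)^2},\qquad \|K(z)-i\|_2\le C(y^{-1}+y^{-1/2}).
\end{equation}
The function $K$ is meromorphic, its law is invariant under real shifts, and $K(\bar z)=K(z)^\dagger$.

For $\im z\le0$ the Hermitian part of $\Lambda+iK$ is at least $\Lambda$, so $|D|\ge\Det\Lambda$ there. Each level is a simple pole of $D$. Indeed, let $K_n$ be the Hermitian matrix obtained by omitting the $n$th term of $K$ and setting $z=x_n$. The residue is a non-zero multiple of $\tr v_n^\dagger(\Lambda+iK_n)^{-1}v_n$, which has positive real part. Hence, for smooth $\psi$ of compact support,
\begin{equation}\label{PL}
\sum_n\psi(z_n)-\sum_n\psi(x_n)=\frac1{2\pi}\int\nabla^2\psi\,\ln|D|\,d^2z .
\end{equation}

Let $B(u)$, $u\in\mathbb R$, be the Hermitian matrix Brownian motion whose covariance per unit time is that of $vv^\dagger-{\bf 1}$. This covariance is isotropic for the trace inner product. Define
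\[
G(z)=\frac1\pi\int\frac{B(u)\,du}{(u-z)^2}=\frac1\pi\int\frac{dB(u)}{u-z},\qquad \im z>0 .
\]
Its orthonormal coordinates are independent circular complex Gaussian functions, with covariance proportional to $i/(z-\bar z')$. Put
\[
F_{x,Y}(\zeta)=\sqrt Y\,\big(K(x+Y\zeta)-i\big),\qquad G_Y(\zeta)=\sqrt Y\,G(Y\zeta).
\]
Then $G_Y$ has the law of $G$. For $R\ge2$ let $\Omega_R=\{\zeta=\xi+i\eta:\ |\xi|\le1,\ 1/R\le\eta\le2R\}$. For real $u$ and $\zeta\in\Omega_R$ we have
\begin{equation}\label{geo}
|u-Y\zeta|^{-2}\le CR^2(u^2+Y^2)^{-1}.
\end{equation}

\begin{lemma}\label{l1}
Given $2\le L\le\infty$, the model can be realized together with two independent copies $G^{(0)},G^{(L)}$ of $G$, jointly independent of the levels, such that
\[
\|F_{x,Y}(\zeta)-G^{(x)}_Y(\zeta)\|_2\le CR^2\big(Y^{-1/4}+(Y/L)^{1/2}\big)
\]
for $x\in\{0,L\}$, $1\le Y\le L$ and $\zeta\in\Omega_R$. For $L=\infty$ only $x=0$ is meant.
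\end{lemma}

\begin{proof}
We use the multidimensional strong approximation theorem \cite{einm89,zait98}. For i.i.d.\ centred vectors with a finite exponential moment, it couples the first $n$ partial sums to a Brownian motion of the same covariance, with maximal error $O(\ln(2+n))$ in $L^2$. Apply it on independent dyadic blocks. We get a two-sided sequence $v_kv_k^\dagger$ whose centred partial sums $s_k$ satisfy $\|s_k-B(k)\|_2\le C(1+|k|)^{1/4}$ for all $k\in\mathbb Z$.

Take two independent copies of this construction, independent of the levels. Give the levels below $L/2$ the vectors of the first copy, numbering the levels from the point $0$. Give the other levels those of the second copy, numbering from the point $L$. Conditionally on the levels the vectors are i.i.d., so the model has the right law.

Let $n(u)$ be the oriented number of levels between $0$ and $u$. For $u<L/2$,
\[
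P_0(u)-B(u)=[s_{n(u)}-B(n(u))]+[B(n(u))-B(u)]+(n(u)-u){\bf 1}.
\]
Condition on the levels and use $\|n(u)-u\|_2^2\le C\ln(2+|u|)$. Each term then has $L^2$ norm at most $C(1+|u|)^{1/4}$. For $u\ge L/2$ we use $\|P_0(u)-B(u)\|_2\le Cu^{1/2}$. Inserting these bounds and (\ref{geo}) into (\ref{K}) proves the claim for $x=0$. The case $x=L$ is symmetric.
\end{proof}

\subsection{The logarithm of the determinant}

At the scale $Y\ge1$ define
\[
\rho_a=|r_a|\sqrt Y,\qquad m(Y)=\#\{a:\rho_a\le1\},\qquad \lambda(Y)=\sum_a\ln\max(|r_a|,Y^{-1/2})\le0 .
\]
Thus the first $m(Y)$ channels are the ones that look perfect at this scale. Since $\gamma_a^{-1}-1=(1+\gamma_a^{-1})r_a$, rescaling rows and columns gives
\begin{equation}\label{f}
f(\zeta):=e^{-\lambda(Y)}D(x+Y\zeta)=\Det\big(A+iQF_{x,Y}(\zeta)Q\big).
\end{equation}
Here $A$ and $Q$ are diagonal, and
\begin{equation}\label{AQ}
Q_a=1,\ \ |A_a|\le C\rho_a\quad(a\le m(Y)),\qquad\quad Q_a=\rho_a^{-1/2},\ \ 1\le|A_a|\le C\quad(a>m(Y)).
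\end{equation}
As $\Det$ is a polynomial of degree $M$, H\"older's inequality gives, for random matrices $U,V$,
\begin{equation}\label{Ho}
\av{|\Det U-\Det V|^{1/M}}\le C(1+\|U\|_2+\|V\|_2)\,\|U-V\|_2^{1/M}.
\end{equation}

\begin{lemma}\label{l2}
For $z=x+iy$,
\[
\begin{array}{ll}
\|\ln|D(z)|-\lambda(y)\|_4\le C,& y\ge1,\\[2pt]
\|\ln|D(z)|\|_4\le C\ln(2/|y|),& 0<|y|\le1,\\[2pt]
\|\ln|D(z)|-\ln\Det({\bf 1}+\Lambda)\|_2\le C|y|^{-1/2},& y\le-1 .
\end{array}
\]
\end{lemma}

\begin{proof}
Take $x=0$. For $y<0$ we have $\Lambda+iK={\bf 1}+\Lambda+i(K+i)$ and $|D|\ge\Det\Lambda$. Hence $|\ln|D|-\ln\Det({\bf 1}+\Lambda)|\le C|K+i|$, and (\ref{K}) gives the third line. In the first two lines the positive parts are controlled by (\ref{K}) and (\ref{f}). It remains to bound the probability that $D$ is small.

Let $x_1,\ldots,x_M$ denote the $M$ levels nearest to $0$, and let $d$ be the largest of their distances from $0$. Chebyshev's inequality gives $\Prob(d>s)\le C/s$. Condition on all levels and on all other vectors. Then $D(iy)$ is a polynomial in $v_1,\ldots,v_M$, whose part of top degree $2M$ is
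\[
\Det\Big(\sum_{k\le M}v_kv_k^\dagger\Big)\prod_{k\le M}\frac{i}{\pi(x_k-iy)} .
\]
Norms on polynomials of bounded degree in finitely many variables are equivalent. So the conditional $L^2$ norm of $D(iy)$ is at least $c(d+|y|)^{-M}$. By (\ref{CW}) and $\av{d^{1/2}}<\infty$,
\begin{equation}\label{crude}
\Prob(|D(iy)|\le u)\le C(1+|y|)^{1/2}u^{1/(2M)} .
\end{equation}
This proves the second line.

Now let $Y=y\ge1$ and $f=f(i)$. Let $f^G$ be (\ref{f}) with $F$ replaced by $G_Y$, coupled by Lemma \ref{l1} with $L=\infty$. It is a holomorphic polynomial in independent circular Gaussian variables, so its monomials are orthogonal. By (\ref{AQ}), the product of the first $m(Y)$ diagonal entries of $G_Y$ has a coefficient of modulus at least $1$. Thus $\|f^G\|_2\ge c$. By (\ref{CW}), (\ref{Ho}) and Markov's inequality,
\begin{equation}\label{fine}
\Prob(|f|\le u)\le Cu^{1/M}+Cy^{-1/(4M)}u^{-1/M}.
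\end{equation}
Let $u<1$. If $y\le u^{-1/(2M)}$, use (\ref{crude}) and $|f|\ge|D|$. Otherwise use (\ref{fine}) at the larger value $u^{1/(16M)}$. In both cases $\Prob(|f|\le u)\le Cu^{1/(16M^2)}$, which proves the first line.
\end{proof}

Let $g_m(z)$ be $\Det$ of the upper left $m\times m$ corner of $G(z)$, with $g_0=1$. Write
\[
\ell=\ln|D|-\av{\ln|D|},\qquad \ell_m=\ln|g_m|-\av{\ln|g_m|}.
\]
The law of $\ell_m(z)$ does not depend on $z$, and has all moments by (\ref{CW}). Fix a smooth even function $\chi$, non-increasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For a test function $\phi$ put $\psi_R(\xi+i\eta)=\phi(\xi)\chi(\eta/R)$.

\begin{lemma}\label{l3}
For $Y\ge1$ and $R\ge2$, the number of $z_n$ with $|\re z_n|\le Y$ and $\im z_n\ge RY$ has $L^2$ norm at most $CR^{-1/3}$. The same holds for the zeros of $g_m$. Moreover $\|{\cal N}(1)\|_2\le C$ and $\av{{\cal N}(L)}=L$.
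\end{lemma}

\begin{proof}
For $y\ge2$, bound the indicator of $[-y,y]\times[y,2y]$ by a dilate of a fixed bump function, supported at heights between $y/2$ and $4y$. In (\ref{PL}) we may subtract the constant $\lambda(y)$ from $\ln|D|$, and $\lambda$ varies by $O(1)$ over these heights. By Lemma \ref{l2}, the number of zeros in the box is bounded in $L^4$.

For $y\ge Y$ let $n$ be the number of zeros in the narrower box $[-Y,Y]\times[y,2y]$. Stationarity gives $\av n\le CY/y$. Hence $\av{n^2}\le\av n^{2/3}\av{n^4}^{1/3}\le C(Y/y)^{2/3}$. Summing the norms over $y=2^kRY$ proves the first claim. The argument for $g_m$ is identical.

A fixed bump function and Lemma \ref{l2} bound the number of zeros in $[0,1]\times[0,2]$ in $L^2$. So $\|{\cal N}(1)\|_2\le C$. Finally, average (\ref{PL}) with $\psi=\psi_R$. The term with $\phi''$ vanishes, because $\av{\ln|D|}$ depends only on $y$. The term with $\chi''$ is $O(1/R)$, because $\av{\ln|D|}$ varies by $O(1)$ on each of the intervals $R\le\pm y\le2R$, and $\chi''$ integrates to zero on each. Letting $R\to\infty$ shows that the positions have unit density.
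\end{proof}

\subsection{Fluctuations at one scale}

For $\phi\in C_c^\infty(\mathbb R)$ define
\begin{equation}\label{Xi}
\Xi_m(\phi)=\lim_{R\to\infty}\frac1{2\pi}\int_{\eta>0}\nabla^2\psi_R\;\ell_m\,d^2\zeta .
\end{equation}
The difference between two values of $R$ is a centred sum over high zeros of $g_m$. By Lemma \ref{l3} the limit exists in $L^2$, with error $O(R^{-1/3})$. The functional $\Xi_m$ is linear in $\phi$. Write $\phi_Y=\phi(\cdot/Y)$. Then $\Xi_m(\phi_Y)$ is the functional $\Xi_m(\phi)$ built from $G_Y$, so its law does not depend on $Y$. Put
\[
\eps(Y)=Y^{-1/4}+(Y/L)^{1/2}+\sum_a\min(\rho_a,\rho_a^{-1})^{1/2}.
\]
Each term decays geometrically in $j$, for $Y=2^j$, away from one value of $j$. Therefore, for every $c>0$ and uniformly in the couplings and in $L$,
\begin{equation}\label{sum}
\sum_{1\le2^j\le L}\eps(2^j)^c\le C .
\end{equation}

\begin{lemma}\label{l4}
Fix a smooth $\phi$ supported in $[-1,1]$.

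(i) In the setting of Lemma \ref{l1}, with $\Xi^{(x)}$ built from $G^{(x)}$,
\[
\big\|Z(\phi_Y(\cdot-x))-Z_0(\phi_Y(\cdot-x))-\Xi^{(x)}_{m(Y)}(\phi_Y)\big\|_2\le C\eps(Y)^c .
\]

(ii) For $r\ge1$, $\Xi_m(\phi_Y)$ is within $C2^{-cr}$ in $L^2$ of its conditional mean given the increments of $B$ on $2^{-r}Y\le|u|<2^rY$.
\end{lemma}

\begin{proof}
(i) Write $\eps=\eps(Y)$ and $m=m(Y)$. By (\ref{PL}) and Lemma \ref{l3}, up to an error $CR^{-1/3}$ in $L^2$ we must compare
\[
\frac1{2\pi}\int\nabla^2\psi_R(\zeta)\,\ell(x+Y\zeta)\,d^2\zeta\qquad\mbox{with}\qquad\frac1{2\pi}\int_{\eta>0}\nabla^2\psi_R(\zeta)\,\ell_m(Y\zeta)\,d^2\zeta .
\]
Here $|\nabla^2\psi_R|\le C$. If $\eps>1$, take $R=2$; both integrals are then bounded in $L^2$ by Lemma \ref{l2}. So let $\eps\le1$. By Lemma \ref{l2}, the region $\eta<0$ contributes at most $C(R/Y)^{1/2}$, and the region $0<\eta<1/R$ at most $CR^{-1}\ln R$.

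It remains to treat $\zeta\in\Omega_R$. Compare the matrix in (\ref{f}) with the block diagonal matrix formed by the $m\times m$ corner of $iG_Y(\zeta)$ and by $A_{m+1},\ldots,A_M$. By (\ref{AQ}) and Lemma \ref{l1}, they differ by at most $CR^2\eps$ in $L^2$. The latter matrix has determinant $\kappa g$, where $\kappa$ is a constant with $|\kappa|\ge1$, and $g$ is $\Det$ of the corner of $G_Y(\zeta)$. From (\ref{Ho}) and (\ref{CW}),
\[
\Prob(|f/\kappa-g|>\eps^{1/2})+\Prob(|g|<2\eps^{1/4})\le CR^C\eps^c .
\]
Outside these two events, $U=\ln|f/\kappa|-\ln|g|$ satisfies $|U|\le\eps^{1/4}$. Also $U-\av U=\ell(x+Y\zeta)-\ell_m(Y\zeta)$ has $L^4$ norm at most $CR$, by Lemma \ref{l2}. Let $U'$ be an independent copy of $U$. The Cauchy--Schwarz inequality gives
\[
\Var U=\tfrac12\av{(U-U')^2}\le2\eps^{1/2}+CR^C\eps^c .
\]
The total error is thus at most $C(R^{-1/3}+R^C\eps^c)$. Taking $R=2\eps^{-c'}$ with $c'>0$ small proves (i).

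(ii) By scaling take $Y=1$. Resample the increments of $B$ outside $2^{-r}\le|u|<2^r$. This gives a field $\tilde G$ with the law of $G$. By (\ref{geo}) and the It\^o isometry, $\|G-\tilde G\|_2\le CR\,2^{-r/2}$ at each point of $\Omega_R$. Repeat the proof of (i), with $\eps=2^{-r/2}$ and with $f/\kappa$ replaced by $\Det$ of the corner of $\tilde G$. We get $\|\Xi_m(\phi)-\tilde\Xi_m(\phi)\|_2\le C2^{-cr}$. This also bounds the distance to the conditional mean, by Jensen's inequality.
\end{proof}

\section{The Gaussian field and the circular ensembles}\label{sW}

We compute the variance of $\Xi_m$ from the covariance of $\ell_m$, as is done for scalar Gaussian analytic functions in \cite{sodi04}. The covariance follows from the Faraut--Kor\'anyi expansion, which we first recall.

The corner of $G(z)$ takes values in the space $V$ of complex symmetric, complex, or complex self-dual matrices. Its complex dimension is $m\nu$, with $\nu=1+\beta(m-1)/2$. Let $(X|X')$ be the trace inner product on $V$, normalized by $({\bf 1}|{\bf 1})=m$. Let $X$ have density proportional to $e^{-(X|X)}$, and let $U\in V$ be drawn from the COE, CUE or CSE.

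The polynomials on $V$ split into orthogonal spaces ${\cal P}_\kappa$, of dimension $d_\kappa$ and degree $|\kappa|$, labelled by partitions with at most $m$ parts. They are inequivalent irreducible representations of the unitary symmetry group of $V$. Their reproducing kernels $E_\kappa$ for the Gaussian measure sum to $e^{(X|X')}$. Put $(s)_\kappa=\prod_i(s-\beta(i-1)/2)_{\kappa_i}$, a product of rising factorials. For $p\in{\cal P}_\kappa$, $s\ge0$ and $0\le q<1$, one has \cite{fara90}, \cite[Chs.~X--XII]{fara94}
\begin{gather}
\Det({\bf 1}-qU)^{-s}=\sum_\kappa q^{|\kappa|}(s)_\kappa E_\kappa(U,{\bf 1}),\qquad\av{|p(U)|^2}=\frac{\av{|p(X)|^2}}{(\nu)_\kappa},\label{FK1}\\
\av{|\Det X|^{2s}|p(X)|^2}=\mu_s\frac{(\nu+s)_\kappa}{(\nu)_\kappa}\av{|p(X)|^2},\qquad\mu_s=\av{|\Det X|^{2s}}.\label{FK2}
\end{gather}
The last identity is Gindikin's gamma integral in polar coordinates. By Schur's lemma, the ${\cal P}_\kappa$ remain orthogonal for both of these other weights. By invariance, (\ref{FK1}) also gives $E_\kappa({\bf 1},{\bf 1})=\av{E_\kappa(U,U)}=d_\kappa/(\nu)_\kappa$.

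\begin{lemma}\label{l5}
With $t=4\,\im z\,\im z'/|z-\bar z'|^2$,
\[
\av{\ell_m(z)\ell_m(z')}={\cal C}(t):=\frac14\sum_{k\ge1}\frac{{\cal K}_{\beta,m}(k)}{k^2}\,t^k .
\]
\end{lemma}

\begin{proof}
By continuity assume $t<1$. Up to scalar factors, the corners of $G(z)$ and $G(z')$ are standard Gaussian matrices $X,X'$ with correlation coefficient $q=\sqrt t$. Consider
\[
I=\av{|\Det X|^{2s}|\Det X'|^{2s'}}\big/(\mu_s\mu_{s'}),\qquad s,s'\ge0 .
\]
After division of both matrices by $\sqrt{1-t}$, their joint density relative to independent standard matrices is $(1-t)^{m\nu}|e^{q(X|X')}|^2$. Expand the exponential in the kernels $E_\kappa$. Parseval's identity and (\ref{FK2}) give the first equality below, and (\ref{FK1}) gives the second:
\begin{align*}
I&=(1-t)^{m(\nu+s+s')}\sum_\kappa t^{|\kappa|}d_\kappa\frac{(\nu+s)_\kappa(\nu+s')_\kappa}{(\nu)_\kappa^2}\\
&=(1-t)^{m(\nu+s+s')}\Big\langle\prod_j(1-qu_j)^{-\nu-s}(1-q\bar u_j)^{-\nu-s'}\Big\rangle ,
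\end{align*}
where $u_j$ are the eigenvalues of $U$.

Now substitute $u_j\mapsto(q-u_j)/(1-qu_j)$. This replaces $1-qu_j$ by $(1-t)/(1-qu_j)$. It multiplies the measure $\prod_{i<j}|u_i-u_j|^\beta\prod_j|du_j|$ by $\prod_j[(1-t)/|1-qu_j|^2]^\nu$. All powers of $1-t$ cancel, and
\[
I=\Big\langle\prod_j(1-qu_j)^s(1-q\bar u_j)^{s'}\Big\rangle .
\]
Apply $\partial_s\partial_{s'}$ to $\ln I$ at $s=s'=0$. The definition of $I$ gives $4\av{\ell_m(z)\ell_m(z')}$. The last formula gives $\langle|\sum_j\ln(1-qu_j)|^2\rangle$, which equals $4{\cal C}(t)$ by rotation invariance.
\end{proof}

\begin{lemma}\label{l6}
$\av{\Xi_m(\phi)^2}=w_\beta(m)\int|\tau|\,|\hat\phi(\tau)|^2d\tau$.
\end{lemma}

\begin{proof}
In (\ref{Xi}) the term with $\chi''$ has $L^2$ norm $O(1/R)$. The other term has variance
\[
\frac1{4\pi^2}\iint\phi''(x)\phi''(x')\,\Phi_R(x-x')\,dx\,dx',\qquad
\Phi_R(h)=\iint_{y,y'>0}\chi\Big(\frac yR\Big)\chi\Big(\frac{y'}R\Big)\big[{\cal C}(t_h)-{\cal C}(t_0)\big]dy\,dy',
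\]
where $t_h=4yy'/[(y+y')^2+h^2]$. Subtracting ${\cal C}(t_0)$ is allowed because $\int\phi''=0$. Since also $\int x\phi''=0$, we may replace $\Phi_R(h)$ by $\Phi_R(h)-h^2\Phi_R(1)$.

Put $s=y+y'$ and $v=(y-y')/s$, so that $t_0=1-v^2$ and $dy\,dy'=\frac s2\,ds\,dv$. Let $\Psi_v(u)=[{\cal C}(t_0)-{\cal C}(t_0/(1+u))]/u$. Then
\[
\Phi_R(h)-h^2\Phi_R(1)=\frac{h^2}2\int_{-1}^1dv\int_0^\infty\chi\Big(\frac yR\Big)\chi\Big(\frac{y'}R\Big)\big[\Psi_v(s^{-2})-\Psi_v(h^2s^{-2})\big]\frac{ds}s .
\]
The function ${\cal C}(t_0/(1+u))$ is convex and decreasing in $u$. Hence $\Psi_v$ decreases from $t_0{\cal C}'(t_0)$ to $0$, and for each $h$ the integrand has constant sign. By monotone convergence and Frullani's integral, the limit as $R\to\infty$ is
\[
\frac{h^2\ln|h|}2\int_{-1}^1(1-v^2)\,{\cal C}'(1-v^2)\,dv=w_\beta(m)\,h^2\ln|h| .
\]
Here we used $\int_{-1}^1(1-v^2)^kdv=2b_k/(2k+1)$. The modulus of the limit dominates the convergence. Finally,
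\[
\iint\phi''(x)\phi''(x')(x-x')^2\ln|x-x'|\,dx\,dx'=4\pi^2\int|\tau|\,|\hat\phi|^2d\tau ,
\]
which completes the proof.
\end{proof}

\section{Summation over scales}\label{sS}

\subsection{Number variance: proof of Theorem \ref{t1}}

The mean was found in Lemma \ref{l3}. For the variance we first note that
\begin{equation}\label{Sb}
{\cal S}([-\tau,\tau])+{\cal S}_0([-\tau,\tau])\le C\min(\tau,\tau^2),\qquad\tau>0 .
\end{equation}
For large $\tau$, apply (\ref{ff}) to modulated bump functions and use $\|{\cal N}(1)\|_2\le C$. This shows that every unit interval has bounded measure. For small $\tau$, (A) gives $\|Z_0(\phi_Y)\|_2\le C$ for all $Y\ge1$, and Lemma \ref{l4} with $L=\infty$ gives the same for $Z$. Taking $\hat\phi(0)\ne0$ in (\ref{ff}) then yields ${\cal S}([-c/Y,c/Y])\le CY^{-2}$.

Let $h$ be a smooth step, equal to $0$ for $x\le-1/2$ and to $1$ for $x\ge1/2$. Put $\phi(x)=h(x)-h(x/2)$ and $J=\lceil\log_2L\rceil$. For $0\le j<J$ and $x\in\{0,L\}$, write $\phi_{j,x}=\phi(2^{-j}(\cdot-x))$. Then
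\begin{equation}\label{dec}
1_{(0,L]}=\sum_{j<J}(\phi_{j,0}-\phi_{j,L})+\omega .
\end{equation}
The remainder $\omega$ consists of two bounded pieces of unit length at the end points, and of the smooth bump $h(2^{-J}\cdot)-h(2^{-J}(\cdot-L))$. Thus
\[
|\hat\phi_{j,x}(\tau)|\le\frac{C2^j}{(1+2^j|\tau|)^4},\qquad|\hat\omega(\tau)|\le\frac C{1+|\tau|}+\frac{C2^J}{(1+2^J|\tau|)^4}.
\]
By (\ref{ff}) and (\ref{Sb}), for $Z$ and equally for $Z_0$,
\begin{equation}\label{orth}
|\av{Z(\phi_{j,x})Z(\phi_{k,x'})}|\le C2^{-|j-k|},\qquad|\av{Z(\phi_{j,x})Z(\omega)}|\le C(2^{-j}+2^{j-J}),\qquad\|Z(\omega)\|_2\le C .
\end{equation}
So $\omega$ changes each of $\Sigma^2$ and $\Sigma_0^2$ by $O(1)$.

Put $\Xi_{j,x}=\Xi^{(x)}_{m(2^j)}(\phi_{2^j})$ and $\eps_j=\eps(2^j)$. The conditional means in Lemma \ref{l4}(ii) are independent when $|j-k|\ge2r$. Therefore
\begin{equation}\label{orthG}
|\av{\Xi_{j,x}\Xi_{k,x'}}|\le C2^{-c|j-k|}.
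\end{equation}
Consider the difference
\[
\av{Z(\phi_{j,x})Z(\phi_{k,x'})}-\av{Z_0(\phi_{j,x})Z_0(\phi_{k,x'})}-\av{\Xi_{j,x}\Xi_{k,x'}}.
\]
It is $O(\eps_j^c+\eps_k^c)$, by Lemma \ref{l4}(i) and the independence of the Gaussian fields from the levels. It is also $O(2^{-c|j-k|})$, by (\ref{orth}) and (\ref{orthG}). By (\ref{sum}), the geometric mean of these two bounds has a bounded sum over $j,k$. The sums $\Theta_x=\sum_{j<J}\Xi_{j,x}$ for $x=0,L$ are independent and identically distributed, so
\[
\Sigma^2(L)=\Sigma_0^2(L)+2\Var\Theta_0+O(1).
\]

Split the indices $j$ into at most $M+1$ intervals $j_1\le j<j_2$ on which $m(2^j)$ has a constant value $m$. By (\ref{orthG}), covariances between different intervals contribute $O(1)$. Within one interval the test functions telescope to $h(2^{-j_1}\cdot)-h(2^{-j_2}\cdot)$. Since $\widehat{h'}(0)=1$, Lemma \ref{l6} gives the variance
\[
\frac{w_\beta(m)}{4\pi^2}\int\big|\widehat{h'}(2^{j_1}\tau)-\widehat{h'}(2^{j_2}\tau)\big|^2\frac{d\tau}{|\tau|}=\frac{w_\beta(m)}{2\pi^2}(j_2-j_1)\ln2+O(1).
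\]
Adding these,
\begin{equation}\label{int}
\Sigma^2(L)=\Sigma_0^2(L)+\frac1{\pi^2}\int_1^Lw_\beta(m(Y))\frac{dY}Y+O(1).
\end{equation}
This is (\ref{main}), because $m(Y)\ge a$ exactly when $Y\le1/(1-T_a)$. \qed

\subsection{Gaussian law and form factor: proof of Theorem \ref{t2}}

By (\ref{dec}), (\ref{orth}), Lemma \ref{l4}(i) and (\ref{sum}),
\begin{equation}\label{three}
{\cal N}(L)={\cal N}_0(L)+\Theta_0-\Theta_L+\mbox{(a term bounded in $L^2$)},
\end{equation}
where the first three terms are independent. By (\ref{DM}) and (\ref{int}), $\Sigma^2(L)$ is of order $\ln L$, and ${\cal N}_0(L)$ is asymptotically Gaussian \cite{cost95}. For (i) it is therefore enough to find, within any sequence $L\to\infty$, a subsequence along which $\Theta_0/\sqrt J$ converges to a Gaussian, possibly degenerate, together with its variance. Choose the subsequence so that the lengths of the $M+1$ intervals above, divided by $J$, converge.

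Let $\Xi_j^{[r]}$ be the conditional mean of $\Xi_{j,0}$ in Lemma \ref{l4}(ii). For fixed $r$ these variables are $2r$-dependent and square integrable. By Brownian scaling they form a stationary sequence within each interval. Different intervals become independent once $2r$ terms are dropped at each boundary. The central limit theorem for stationary finitely dependent sequences \cite{dian55} thus applies to $J^{-1/2}\sum_j\Xi_j^{[r]}$.

For each $s$, the differences $\Xi_j^{[s+1]}-\Xi_j^{[s]}$ are centred and $(2s+2)$-dependent, with $L^2$ norm at most $C2^{-cs}$. Hence
\[
J^{-1/2}\Big\|\Theta_0-\sum_{j<J}\Xi_j^{[r]}\Big\|_2\le C\sum_{s\ge r}\sqrt s\,2^{-cs}.
\]
This tends to zero as $r\to\infty$, uniformly in $J$, and (i) follows.

For (ii), a dilation lets us assume that $\phi$ is supported in $[-1,1]$. Use Lemma \ref{l4}(i) with $L=\infty$ and let $Y\to\infty$. For fixed couplings, $\eps(Y)\to0$ and eventually $m(Y)=m$. So $\Var Z(\phi_Y)=\Var Z_0(\phi_Y)+\Var\Xi_m(\phi)+o(1)$. The first term tends to $(2/\beta)\int|\tau||\hat\phi|^2d\tau$, and the second is given by Lemma \ref{l6}. \qed

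\section{Closely related topics}

\begin{itemize}
\item Theorem \ref{t1} holds for any closed spectrum satisfying (A). In particular, a picket fence has bounded number variance, but its resonance positions have variance $\pi^{-2}w_\beta(m)\ln L+O(1)$.
\item Lemma \ref{l5} expresses a covariance of non-Hermitian matrices through a circular form factor at finite size. A duality between Hermitian and non-Hermitian level statistics for large matrices is developed in \cite{chen26}.
\item We have not determined the bounded term in (\ref{main}) for $\beta=1,4$, nor the nearest-neighbour spacing law considered in \cite{poli12}. Windows or channel numbers growing with $N$ are also outside the present results.
\end{itemize}

\end{document}
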